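\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mydiv}{\operatorname{div}}
\newcommand{\eye}{\operatorname{Id}}

\begin{document}

\title[A short construction of large Steklov spectral gaps]{A short construction of large Steklov spectral gaps with fixed volume and arbitrary boundary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cianci and Girouard on metrics of unit volume with prescribed boundary and arbitrarily large Steklov spectral gap. It consists of a pointwise computation and an integration by parts. Their hypothesis that the boundary carries a Killing field is not needed, and the proof works in every dimension at least three. One more step treats disconnected boundaries.
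\end{abstract}

\maketitle

\section{Introduction}
This paper shows, by a direct argument, that the volume and the boundary metric of a manifold of dimension at least three put no upper bound on its Steklov spectral gap. Let $(M,g)$ be a smooth, compact, connected Riemannian manifold with nonempty boundary $\Sigma$, and let $d\Omega$ be the volume element of the induced metric $g_\Sigma$. The \emph{Steklov eigenvalues} $0=\sigma_1<\sigma_2\leq\cdots$ are the numbers $\sigma$ for which
\begin{equation*}
\begin{cases}
\Delta u=0&\mbox{ in } M,\\
\partial_\nu u=\sigma u&\mbox{ on }\Sigma
\end{cases}
\end{equation*}
has a nonzero solution. Here $\Delta=\mydiv\circ\nabla$ and $\nu$ is the outward unit normal. The \emph{spectral gap} is
\begin{equation}\label{eq:rayleigh}
\sigma_2(M,g)=\inf\left\{\int_M|du|_g^2\dvol(g)\,:\,u\in C^\infty(M),\ \int_\Sigma u\,d\Omega=0,\ \int_\Sigma u^2\,d\Omega=1\right\}.
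\end{equation}

On an orientable surface, $\sigma_2$ is bounded in terms of the genus and the length of the boundary \cite{Ko}. In higher dimension, Colbois, El Soufi and Girouard \cite{CEG} made $\sigma_2$ arbitrarily large with $g_\Sigma$ fixed, but with unbounded volume. Cianci and Girouard \cite[Theorem 1.1]{CG} did so with unit volume, provided that $\dim M\geq4$, that $\Sigma$ is connected, and that $g_\Sigma$ has a unit Killing field whose dual $1$-form has nowhere vanishing exterior derivative. The problem of removing the Killing field is raised in \cite[Open Question 4.14]{CGGS}. Girouard and Polymerakis \cite{GP} then treated certain product manifolds, as well as connected boundaries that are Riemannian products, and obtained the first three-dimensional examples. Our main result makes no assumption on the metric of the boundary.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension at least three with connected boundary $\Sigma$. There is a constant $c>0$ such that, for every small $\epsilon>0$, there is a smooth metric $g_\epsilon$ on $M$ which equals $g$ near $\Sigma$ and satisfies
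$$\dvol(g_\epsilon)=\dvol(g)\qquad\mbox{and}\qquad\sigma_2(M,g_\epsilon)\geq\frac{c}{\epsilon}.$$
\end{theorem}

Every metric on $\Sigma$ is induced by a metric of unit volume on $M$. Indeed, multiply any extension by $e^{s\psi}$, where $\psi\in C^\infty(M)$ is zero on $\Sigma$ and positive elsewhere; as $s$ runs through $\mathbb{R}$, the volume runs through $(0,\infty)$. This gives the following statement, which contains \cite[Theorem 1.1]{CG}.

\begin{corollary}\label{cor:CG}
Let $M$ be a smooth, compact, connected manifold of dimension at least three with connected boundary $\Sigma$, and let $g_\Sigma$ be any metric on $\Sigma$. There are metrics $g_\epsilon$ on $M$ inducing $g_\Sigma$, with $\vol(M,g_\epsilon)=1$ and $\sigma_2(M,g_\epsilon)\to\infty$ as $\epsilon\searrow0$.
\end{corollary}

The proof in \cite{CG} gives the hypersurfaces parallel to $\Sigma$ a large Laplace spectral gap by means of a theorem of Bleecker \cite{Bl}. It then expands a test function in a Fourier series and considers two cases for each coefficient. The proof in \cite{GP} combines a similar analysis with the spectral decomposition of warped products. The proof in Section \ref{sec:connected} needs none of these steps, because no single hypersurface has to have a large gap. We shorten just one vector field on each hypersurface of a thin collar, and let this field vary with the depth. Each hypersurface controls one derivative of the test function, and one integration by parts combines these controls. The only analytic input is the Poisson equation for the fixed metric $g_\Sigma$.

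The assumption that $\Sigma$ is connected can also be removed. This is done in Section \ref{sec:disconnected}, which is not needed for Corollary \ref{cor:CG}.

\begin{theorem}\label{thm:general}
Theorem \ref{thm:main} and Corollary \ref{cor:CG} remain true when $\Sigma$ has any number $b\geq1$ of connected components.
\end{theorem}

In particular, the scale-invariant quantity $\sigma_2\vol(\Sigma)\vol(M)^{(2-m)/m}$ is unbounded on every such manifold of dimension $m\geq3$, as predicted in \cite[Conjecture 3.3]{No}.

\begin{remark}
Several ideas used below come from earlier work. Raising an eigenvalue by a volume-preserving rescaling along a vector field or a distribution appears in \cite{Bl,Po,Ma}. The closest construction is that of Buhovsky \cite[Proposition 1.11]{Bu}. In a symplectic setting, he spreads a time-dependent vector field through a thin spherical shell and compresses the metric along it, which forces functions of bounded energy to be almost constant on the spheres. His analysis relies on a specially built equidistributing flow. We use instead the duality argument behind the Lions--Ne\v{c}as inequality $\|f\|_{L^2}\leq C\|\nabla f\|_{H^{-1}}$ for functions of mean zero \cite{Ne}. The comparison of boundary values with values at small depth is as in \cite{CEG,CG}, and Section \ref{sec:disconnected} is an instance of the neck compression of \cite[Section 2.1]{Bu}.
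\end{remark}

\section{Large Steklov eigenvalues with fixed volume element and connected boundary}\label{sec:connected}

In this section we prove Theorem \ref{thm:main}. The letter $C$ denotes positive constants that depend neither on $\epsilon$ nor on the function being estimated. We first observe that any vector field, with or without zeros, can be made short without changing the volume element.

\begin{lemma}\label{lem:short}
Let $X$ be a vector field on a Riemannian manifold $(N,h)$ of dimension $n\geq2$. Set
$$h^X=h(e^{A}\,\cdot\,,\,\cdot\,),\qquad\mbox{where}\quad A=|X|_h^2\,\eye-n\,h(X,\cdot)\,X.$$
Then $h^X$ is a Riemannian metric which depends smoothly on $h$ and $X$, equals $h$ wherever $X=0$, and has the same volume element as $h$. Moreover $h^X(X,X)\leq1$, so that $|dw|^2_{h^X}\geq(Xw)^2$ for all $w\in C^\infty(N)$.
\end{lemma}

\begin{proof}
The endomorphism $A$ is smooth in $h$ and $X$, and vanishes with $X$. It is symmetric and trace-free, so $e^A$ is positive definite with determinant one. Since $AX=-(n-1)|X|_h^2X$, we have
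\begin{equation}\label{eq:length}
h^X(X,X)=|X|_h^2\,e^{-(n-1)|X|_h^2}\leq1.
\end{equation}
The last assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

Next, one tangential derivative at each depth suffices for a trace inequality. We use the following standard fact on a closed Riemannian manifold $(\Sigma,g_\Sigma)$, where $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sigma,d\Omega)$. If $f\in C^\infty(\Sigma)$ has mean zero on each component, then there is $\phi\in C^\infty(\Sigma)$ with
\begin{equation}\label{eq:poisson}
-\Delta\phi=f\qquad\mbox{and}\qquad\|\nabla\phi\|+\|\nabla^2\phi\|\leq C\|f\|.
\end{equation}
See \cite[Chapter 4]{Au} for the existence of $\phi$. The bound follows from the Poincar\'e inequality and Bochner's formula $\|\nabla^2\phi\|^2=\|f\|^2-\int_\Sigma\operatorname{Ric}(\nabla\phi,\nabla\phi)\,d\Omega$.

\begin{lemma}\label{lem:trace}
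On any closed Riemannian manifold $(\Sigma,g_\Sigma)$ there is a smooth family of vector fields $X_t$, $t\in[0,1]$, vanishing for $t$ near $0$ and $1$, with the following property. If $v\in C^\infty(\Sigma\times[0,1])$ and $f=v(\cdot,0)$ has mean zero on each component of $\Sigma$, then
$$\int_\Sigma f^2\,d\Omega\leq C\int_0^1\!\!\int_\Sigma\bigl((\partial_tv)^2+(X_tv)^2\bigr)\,d\Omega\,dt.$$
\end{lemma}

\begin{proof}
Cover $\Sigma$ by finitely many local orthonormal frames, and multiply them by smooth cutoff functions $\rho_\alpha$ with $\sum\rho_\alpha^2=1$. This gives vector fields $V_1,\dots,V_k$ on $\Sigma$. Choose $\chi_1,\dots,\chi_k\in C_c^\infty(0,1)$ orthonormal in $L^2(0,1)$, and put $X_t=\sum_j\chi_j(t)V_j$. For all functions $f$ and $\phi$,
$$\int_0^1(X_tf)(X_t\phi)\,dt=\sum_j(V_jf)(V_j\phi)=g_\Sigma(\nabla f,\nabla\phi).$$
Now write $v_t=v(\cdot,t)$ and take $\phi$ as in \eqref{eq:poisson}. Substituting $f=v_t-(v_t-f)$ and integrating by parts on $\Sigma$, we get
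\begin{align*}
\|f\|^2=\langle\nabla f,\nabla\phi\rangle&=\int_0^1\langle X_tf,X_t\phi\rangle\,dt\\
&=\int_0^1\Bigl(\langle X_tv_t,X_t\phi\rangle+\bigl\langle v_t-f,\mydiv\bigl((X_t\phi)X_t\bigr)\bigr\rangle\Bigr)\,dt.
\end{align*}
By \eqref{eq:poisson}, both $X_t\phi$ and $\mydiv((X_t\phi)X_t)$ have norm at most $C\|f\|$, uniformly in $t$. Also $\|v_t-f\|\leq\int_0^1\|\partial_sv_s\|\,ds$. Hence
$$\|f\|\leq C\int_0^1\bigl(\|X_tv_t\|+\|\partial_tv_t\|\bigr)\,dt,$$
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ be the distance to $\Sigma$. On a collar $\Sigma\times[0,r_0]$ we have $g=dr^2+h_r$, with $h_0=g_\Sigma$. Take $r_0$ so small that $\dvol(h_r)\geq\frac12d\Omega$ there. Let $X_t$ be given by Lemma \ref{lem:trace}. Since $\dim\Sigma\geq2$, we may use Lemma \ref{lem:short} to define, for $0<\epsilon<r_0$,
$$g_\epsilon=dr^2+(h_r)^{\epsilon^{-1}X_{r/\epsilon}}\quad\mbox{on }\Sigma\times[0,\epsilon],\qquad g_\epsilon=g\quad\mbox{elsewhere}.$$
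This metric equals $g$ near $r=0$ and near $r=\epsilon$, so it is smooth. Its volume element is that of $g$.

Let $u\in C^\infty(\Sigma\times[0,\epsilon])$ have mean zero on $\Sigma$, and set $v(x,t)=u(x,\epsilon t)$. At depth $r=\epsilon t$, Lemma \ref{lem:short} gives
$$|du|_{g_\epsilon}^2\geq\epsilon^{-2}\bigl((\partial_tv)^2+(X_tv)^2\bigr)\qquad\mbox{and}\qquad\dvol(g_\epsilon)\geq\frac\epsilon2\,d\Omega\,dt.$$
Therefore, by Lemma \ref{lem:trace},
\begin{equation}\label{eq:collar}
\int_{\Sigma\times[0,\epsilon]}|du|_{g_\epsilon}^2\dvol(g_\epsilon)\geq\frac1{2\epsilon}\int_0^1\!\!\int_\Sigma\bigl((\partial_tv)^2+(X_tv)^2\bigr)\,d\Omega\,dt\geq\frac{1}{2C\epsilon}\int_\Sigma u^2\,d\Omega.
\end{equation}
By \eqref{eq:rayleigh}, $\sigma_2(M,g_\epsilon)\geq1/(2C\epsilon)$.
\end{proof}

\section{Disconnected boundaries and the Steklov spectral gap}\label{sec:disconnected}

In this section we prove Theorem \ref{thm:general}. Suppose that $\Sigma$ has components $\Sigma_1,\dots,\Sigma_b$, with $b\geq2$. The definition of $g_\epsilon$ still makes sense, and the proof of \eqref{eq:collar} applies to every $u$ with mean zero on each $\Sigma_j$. What remains is to compare the means on different components. For this we shorten one more vector field, which runs from $\Sigma_1$ to the other components.

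\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $M$ is connected and $\dim M\geq3$, there are disjoint embedded arcs $\gamma_2,\dots,\gamma_b$ such that $\gamma_j$ goes from $\Sigma_1$ to $\Sigma_j$ through the interior of $M$ and is a unit speed normal geodesic near both ends. After decreasing $r_0$, we can extend their velocities to a vector field $Y$ on $M$ that equals $\partial_r$ on $\Sigma_1\times[0,r_0]$ and $-\partial_r$ on $\Sigma_j\times[0,r_0]$ for $j\geq2$.

The field $Y$ is transverse to $\Sigma$. Hence there is a closed disk $D_j\subset\Sigma_1$ around the initial point of $\gamma_j$ such that the orbit $\Phi_s(x)$ of each $x\in D_j$ reaches a point $P_j(x)\in\Sigma_j$, at a time $\tau_j(x)$ depending smoothly on $x$. The map $P_j$ and the map $(x,s)\mapsto\Phi_s(x)$, $0\leq s\leq\tau_j(x)$, are diffeomorphisms onto their images. They have compact domains and do not depend on $\epsilon$.

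For $0<\epsilon<r_0/2$, let $a_\epsilon\in C^\infty(M)$ equal $0$ where $r\leq\epsilon$ and $1/\epsilon$ where $r\geq2\epsilon$. Applying Lemma \ref{lem:short} on $M$, set
$$\hat g_\epsilon=(g_\epsilon)^{a_\epsilon Y}.$$
This metric has the volume element of $g$, and it equals $g_\epsilon$ where $r\leq\epsilon$. By \eqref{eq:length}, the deformation does not lengthen $Y$, so $|Y|_{\hat g_\epsilon}\leq1$ where $r\leq2\epsilon$. Elsewhere \eqref{eq:length} gives $|Y|_{\hat g_\epsilon}\leq\epsilon$. Each of the above orbits spends time $4\epsilon$ in the region $r\leq2\epsilon$, so $\int|Y|_{\hat g_\epsilon}^2\,ds\leq C\epsilon$ along it.

Let $u\in C^\infty(M)$ have mean zero on $\Sigma$, and put $E=\int_M|du|_{\hat g_\epsilon}^2\dvol(g)$. For $x\in D_j$, the Cauchy--Schwarz inequality gives
$$\bigl(u(P_j(x))-u(x)\bigr)^2\leq C\epsilon\int_0^{\tau_j(x)}|du|^2_{\hat g_\epsilon}(\Phi_s(x))\,ds.$$
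Integrating over $D_j$ and changing variables, we obtain
\begin{equation}\label{eq:tube}
\int_{D_j}(u\circ P_j-u)^2\,d\Omega\leq C\epsilon E.
\end{equation}
Let $m_j$ be the mean of $u$ on $\Sigma_j$. Inequality \eqref{eq:collar}, for the function equal to $u-m_j$ on $\Sigma_j\times[0,\epsilon]$, gives
\begin{equation}\label{eq:means}
\sum_{j=1}^b\int_{\Sigma_j}(u-m_j)^2\,d\Omega\leq C\epsilon E.
\end{equation}
On $D_j$ we have
$$m_j-m_1=(m_j-u\circ P_j)+(u\circ P_j-u)+(u-m_1).$$
Taking norms in $L^2(D_j)$ and using \eqref{eq:tube} and \eqref{eq:means}, we find $(m_j-m_1)^2\leq C\epsilon E$. Since $u$ has mean zero on $\Sigma$, this bound and \eqref{eq:means} yield
$$\int_\Sigma u^2\,d\Omega\leq\int_\Sigma(u-m_1)^2\,d\Omega\leq C\epsilon E.$$
Thus $\sigma_2(M,\hat g_\epsilon)\geq1/(C\epsilon)$, which is the conclusion of Theorem \ref{thm:main}. That of Corollary \ref{cor:CG} follows as before.
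\end{proof}

\begin{thebibliography}{99}

\bibitem{Au}
T.~Aubin, \emph{Some Nonlinear Problems in Riemannian Geometry}, Springer, Berlin, 1998.

\bibitem{Bl}
D.~Bleecker, The spectrum of a Riemannian manifold with a unit Killing vector field, \emph{Trans. Amer. Math. Soc.} 275 (1983), 409--416.

\bibitem{Bu}
L.~Buhovsky, Unboundedness of the first eigenvalue of the Laplacian in the symplectic category, arXiv:1207.3829.

\bibitem{CG}
D.~Cianci and A.~Girouard, Large spectral gaps for Steklov eigenvalues under volume constraints and under localized conformal deformations, \emph{Ann. Global Anal. Geom.} 54 (2018), 529--539; arXiv:1801.07836.

\bibitem{CEG}
B.~Colbois, A.~El Soufi and A.~Girouard, Compact manifolds with fixed boundary and large Steklov eigenvalues, \emph{Proc. Amer. Math. Soc.} 147 (2019), 3813--3827; arXiv:1701.04125.

\bibitem{CGGS}
B.~Colbois, A.~Girouard, C.~Gordon and D.~Sher, Some recent developments on the Steklov eigenvalue problem, \emph{Rev. Mat. Complut.} 37 (2024), 1--161; arXiv:2212.12528.

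\bibitem{GP}
A.~Girouard and P.~Polymerakis, Large Steklov eigenvalues under volume constraints, arXiv:2403.08925.

\bibitem{Ko}
G.~Kokarev, Variational aspects of Laplace eigenvalues on Riemannian surfaces, \emph{Adv. Math.} 258 (2014), 191--239.

\bibitem{Ma}
D.~Mangoubi, Spectral flexibility of symplectic manifolds $T^2\times M$, arXiv:math/0508128.

\bibitem{Ne}
J.~Ne\v{c}as, Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives, in \emph{\'Equations aux d\'eriv\'ees partielles}, Presses de l'Universit\'e de Montr\'eal, 1966.

\bibitem{No}
A.~D. Noutchegueme, Maximal Steklov metrics on higher-dimensional cylinders and the critical $n$-catenoid, arXiv:2611.38302.

\bibitem{Po}
L.~Polterovich, Symplectic aspects of the first eigenvalue, \emph{J. Reine Angew. Math.} 502 (1998), 1--17; arXiv:dg-ga/9705003.

\end{thebibliography}

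\end{document}
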